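\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{On the fair division of a random object\\ under arbitrary rights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ann and Bob each own a quarter of a boat, and Carl owns the other half. Something will break tomorrow. The manager will see how much each owner dislikes this repair compared to an average one, and she knows nothing else. How should she assign the work if nobody's expected burden may exceed their share of the boat?

Bogomolnaia, Moulin, and Sandomirskiy found the undominated fair rules for such problems when rights are equal and rules are symmetric. We remove both assumptions and find all undominated fair rules for a good, for a bad, for several objects arriving together, and for mixtures of goods and bads. For a bad, the best of these rules have exactly the same Price of Fairness as the best rule that knows the whole distribution, whatever the rights. For a good, the largest ratio between these two prices tends to $5/4$ as the number of agents grows.
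\end{abstract}

\section{Introduction}

A manager who divides a random object and knows only the mean of each agent's utility can be fair in expectation while doing much better than a fixed split. \citet{BMS}, henceforth BMS, call the rules available to her \emph{almost prior-independent} (API). Their main theorems describe the undominated fair API rules: a one-parameter family of Top-Heavy rules for a good, and one Bottom-Heavy rule for a bad.

These theorems assume equal rights, a symmetric rule, and a single object of known sign. BMS leave open the cases of unequal rights, of several objects, and of utilities with a random sign. We solve all three. An example shows what changes once symmetry is gone.

\begin{example}\label{ex}
Three agents with obligations $(\frac14,\frac14,\frac12)$ share a random job. Let $x_i$ be agent $i$'s disutility for the job that arrives, divided by his mean disutility. The manager may promise that the three realized costs will never exceed
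\[
\text{(A)}\qquad \frac{x_3}{4},\quad \frac{x_3}{4},\quad \frac{x_1+x_2}{4}.
\]
She may instead promise
\[
\text{(B)}\qquad \frac{x_2+2x_3}{12},\quad \frac{x_1+2x_3}{12},\quad \frac{x_1+x_2+x_3}{6}.
\]
Both promises are fair under every distribution, because each $x_i$ has mean one. Both turn out to be feasible for every job. The cheapest way to keep a promise is to load the agents up to their caps in increasing order of disutility; see Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{Two undominated rules}\label{tab}
\begin{tabular}{c|cc|cc}
job $x$ & shares under (A) & cost & shares under (B) & cost\\ \hline
$(1,2,4)$ & $(1,0,0)$ & $1$ & $(5/6,1/6,0)$ & $7/6$\\
$(1,4,2)$ & $(1/2,0,1/2)$ & $3/2$ & $(2/3,0,1/3)$ & $4/3$
\end{tabular}
\end{table}

Our results show that no fair API rule dominates either of these rules. Rule (B) never costs more than $25/16$ times the unconstrained optimum. A fair manager who knows the whole distribution cannot guarantee a smaller factor.
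\end{example}

\subsection{Overview of results and organization of the paper}

There are $n$ agents with positive rights $\lambda_1\le\dots\le\lambda_n$ that sum to one. Without symmetry, the single parameter of BMS is replaced by a \emph{circulation}: a non-negative flow between the agents that is balanced at each of them.

Section~\ref{goods} treats a good. For $n\ge3$ there is one undominated rule, up to tie-breaking, for each point of a convex set of circulations of dimension $(n-1)^2$. For $n=2$ one rule dominates all others (Theorem~\ref{thgood}).

Section~\ref{bads} treats a bad. The relevant rules correspond to non-negative matrices whose row and column sums are the rights. Domination is exactly the entrywise order off the diagonal, and the undominated rules are those with at most one positive diagonal entry (Theorem~\ref{thbad}). For $n\ge3$ they form a continuum, so the uniqueness found by BMS comes from symmetry. For both goods and bads, our rules remain undominated when rules are compared only by their expected welfare under each prior.

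Section~\ref{worst} measures the cost of not knowing the prior. For a bad, the best Price of Fairness is $\frac{(1+\lambda_1)^2}{4\lambda_1}$ with or without this knowledge (Theorem~\ref{pofbad}). This is new for equal rights as well: BMS place the ratio of their Bottom-Heavy rule between $\frac{(n+1)^2}{4n}$ and $\frac{n+5}{4}$, and we show that the first number is exact. For a good, not knowing the prior raises the price by a factor of at most $\frac54+O(1/\sqrt n)$, and $\frac54$ cannot be improved (Theorem~\ref{pofgood}).

Section~\ref{ext} gives the characterization for several objects and for mixtures of goods and bads. The longer proofs are in the appendices.

\subsection{Modeling choices}

\paragraph{Welfare.} As in BMS, welfare is the unweighted sum of normalized utilities. Rights enter only through the fairness constraint.

\paragraph{Information.} Utilities are observed, and we do not study incentives. When several objects arrive together, the manager still knows one statistic per agent: his expected utility for everything that arrives.

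\subsection{More relevant literature}

We borrow from BMS the idea of certifying fairness by a supporting hyperplane, and the greedy use of the resulting bounds. They fix the hyperplanes by symmetry. Our task is to determine which systems of hyperplanes are compatible and how the resulting rules compare. We also correct two statements in the arXiv version of BMS; see the comments after Theorem~\ref{thgood} and Proposition~\ref{equal}.

The Price of Fairness is due to \citet{CKKK} and \citet{BFT}. For bads and equal rights, the former paper proves the lower bound $\frac{(n+1)^2}{4n}$, and BMS match it with a prior-dependent rule. \citet{CKSV} compute the price of weighted proportionality for a cake under full information. This is the benchmark against which Theorem~\ref{pofgood} measures API rules.

\citet{GPT} study online division of goods with known total values and equal rights, mostly for two agents. They allow rules that depend on the history, and give a local characterization of fair share for them. \citet{CSW} study online mechanisms for unequal entitlements and binary utilities.

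\section{The model}

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $\Delta(N)$ be the simplex. Fix rights $\lambda\in\Delta(N)$ with $0<\lambda_1\le\dots\le\lambda_n$.

\textit{Notation.} We write $e$ for the vector of ones, $e^i$ for a unit vector, and $e^M$ for the indicator of $M\subseteq N$. Further, $x_M=\sum_{i\in M}x_i$, $x_{\max}=\max_ix_i$, and $u_+=\max\{u,0\}$. By $x\gg0$ we mean that all coordinates are positive.

\begin{definition}
A \emph{prior} $\mu$ is the distribution of a random vector $X\in\R^N_+$ of normalized (dis)utilities, so that $\E_\mu X=e$. An \emph{API rule} is a measurable map $\varphi:\R^N_+\to\Delta(N)$. A \emph{prior-dependent rule} specifies one such map for each prior.
\end{definition}

\begin{definition}
A rule for a good is \emph{fair} if $\E_\mu(\varphi_i(X)X_i)\ge\lambda_i$ for every agent $i$ and prior $\mu$. For a bad we require the opposite inequality.
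\end{definition}

The realized social welfare (social cost, for a bad) is $W_\varphi(x)=\varphi(x)\cdot x$. Its expectation is $S(\varphi,\mu)$.

\begin{definition}
For a good, an API rule $\varphi$ \emph{dominates} $\psi$ if $W_\varphi(x)\ge W_\psi(x)$ for all $x$, strictly for some $x$. It dominates $\psi$ \emph{ex ante} if $S(\varphi,\mu)\ge S(\psi,\mu)$ for all $\mu$, strictly for some $\mu$. For a bad, smaller values are better. A fair API rule is \emph{undominated} if no fair API rule dominates it.
\end{definition}

Every $x$ is an atom of some prior, so domination implies ex ante domination.

\subsection{Benchmark rules}

The \emph{Fixed Split} $\varphi(x)=\lambda$ is fair. The \emph{Utilitarian rule} gives a good to an agent with the highest utility and a bad to one with the lowest disutility; in general it is not fair. The \emph{Proportional rule} for a good is $\varphi^{pro}_i(x)=\lambda_ix_i/(\lambda\cdot x)$, with $\varphi^{pro}(0)=\lambda$. It is fair because
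\begin{equation}\label{pro}
\varphi_i^{pro}(x)\,x_i\ge\lambda_i(2x_i-\lambda\cdot x).
\end{equation}

\subsection{Two lemmas}

The first lemma is the hyperplane argument of BMS, in a form that also covers Section~\ref{ext}.

\begin{lemma}\label{sep}
Let $T:\Omega\to\R^N$ and $f:\Omega\to\R$, and let $s$ be an interior point of $T(\Omega)$. Suppose that $\E f\ge0$ for every finitely supported distribution on $\Omega$ with $\E T=s$. Then there is $v\in\R^N$ such that $f\ge v\cdot(T-s)$ on $\Omega$.
\end{lemma}

\begin{proof}
The convex hull of the points $(T(\omega)-s,f(\omega))$ misses the ray $\{0\}\times(-\infty,0)$. Hence some $(p,q)\ne0$ satisfies $p\cdot(T-s)+qf\ge qr$ on $\Omega$ for all $r<0$. This gives $q\ge0$ and $p\cdot(T-s)+qf\ge0$. If $q=0$, then $p=0$ because $s$ is interior. So $q>0$, and we take $v=-p/q$.
\end{proof}

For a non-negative matrix $b=(b_{ij})_{i,j\in N}$ with zero diagonal, set
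\[
d_i=\sum_jb_{ij},\qquad D_b(x)=\sum_{i,j}b_{ij}\Big(\frac{x_j}{x_i}-1\Big)\quad\text{for }x\gg0 .
\]
We call $b$ a \emph{circulation} if $\sum_jb_{ji}=d_i$ for all $i$. In that case
\begin{equation}\label{tele}
\sum_{i,j}b_{ij}(u_j-u_i)=0\quad\text{for all }u\in\R^N.
\end{equation}
The next fact is familiar from matrix balancing \citep{Osb}.

\begin{lemma}\label{circ}
We have $D_b(x)\ge0$ for all $x\gg0$ if and only if $b$ is a circulation. For a circulation, $D_b(x)=O(\|x-e\|^2)$ near $e$, and $D_b(x)>0$ whenever $b\neq0$ and the coordinates of $x$ are distinct.
\end{lemma}

\begin{proof}
If $D_b\ge0$, then $e$ is a minimum. So $\partial_iD_b(e)=\sum_jb_{ji}-d_i=0$ for all $i$. Conversely, for a circulation, \eqref{tele} with $u_i=\ln x_i$ gives
\[
D_b(x)=\sum_{i,j}b_{ij}\Big(\frac{x_j}{x_i}-1-\ln\frac{x_j}{x_i}\Big),
\]
from which the other claims follow.
\end{proof}

\section{Goods: All undominated API rules}\label{goods}

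\subsection{Characterizing fairness for a good}

\begin{definition}
A circulation $b$ is \emph{admissible for a good} if
\begin{equation}\label{adm}
\sum_{i\in M}\sum_{j\in N}b_{ij}\Big(1-\frac{y_j}{y_i}\Big)\le\lambda_{N\setminus M}
\end{equation}
for every non-empty $M\subsetneq N$ and every $y\in\R_+^N$ with support $M$.
\end{definition}

\begin{proposition}\label{fairgood}
An API rule $\varphi$ for a good is fair if and only if there is an admissible circulation $b$ such that, for all $i$ and $x$,
\begin{equation}\label{g}
\varphi_i(x)\,x_i\ \ge\ g_i^b(x):=\lambda_ix_i+\sum_jb_{ij}(x_i-x_j).
\end{equation}
For every admissible $b$, some rule satisfies \eqref{g}.
\end{proposition}

\begin{proof}[Proof of the ``if'' statement]
Under any prior, $\E g_i^b(X)=\lambda_i$.

\smallskip\noindent\textit{Proof of the ``only if'' statement.}
By Lemma~\ref{sep} there are vectors $\alpha^i$ such that
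\begin{equation}\label{aff}
\varphi_i(x)\,x_i\ge\lambda_i+\alpha^i\cdot(x-e)\quad\text{for all }i\text{ and }x.
\end{equation}
At $x=0$ we get $\alpha^i\cdot e\ge\lambda_i$. Summing over $i$ at $x=2e$ gives $\sum_i\alpha^i\cdot e\le1$. Thus $\alpha^i\cdot e=\lambda_i$ for each $i$, and the right-hand side of \eqref{aff} equals $\alpha^i\cdot x$. At $x=e^j$ with $j\ne i$ we get $b_{ij}:=-\alpha^i_j\ge0$. With this notation, $\alpha^i\cdot x=g_i^b(x)$.

Now divide \eqref{g} by $x_i$ and sum over the support of $x$. For $x\gg0$ we obtain $1\ge1-D_b(x)$, so $b$ is a circulation. For a smaller support we obtain \eqref{adm}.

\smallskip\noindent\textit{Proof of the last statement.}
If $x_i=0$, then $g^b_i(x)\le0$. So \eqref{g} says that $\varphi_i(x)\ge\ell_i^b(x)$, where
\[
\ell_i^b(x)=\frac{g_i^b(x)_+}{x_i}\ \text{ if }x_i>0,\qquad \ell_i^b(x)=0\ \text{ if }x_i=0.
\]
We must show that these bounds sum to at most one. Let $M=\{i:\ell_i^b(x)>0\}$, and let $y$ agree with $x$ on $M$ and vanish elsewhere. Then $\ell_i^b(x)\le g_i^b(y)/y_i$ for $i\in M$. The sum of these numbers is at most one, by \eqref{adm} if $M\ne N$ and by Lemma~\ref{circ} if $M=N$.
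\end{proof}

Admissibility is easy to check in the main cases. In general it has no polynomial-time test unless $\mathrm{P}=\mathrm{NP}$. The following is proved in Appendix~\ref{appA}.

\begin{proposition}\label{shape}\
\begin{enumerate}
\item The circulations admissible for a good form a convex set of dimension $(n-1)^2$. Each of them satisfies $d_i\le\lambda_i$ for all $i$.
\item A circulation with $b_{ij}=b_{ji}$ for all $i,j$ is admissible if and only if $d_i\le\lambda_i$ for all $i$.
\item For $n=3$, a circulation is admissible if and only if $d_k+(\sqrt{b_{ij}}-\sqrt{b_{ji}})^2\le\lambda_k$ whenever $\{i,j,k\}=N$.
\item Deciding admissibility, given rational $\lambda$ and $b$, is coNP-hard.
\end{enumerate}
\end{proposition}

\subsection{Undominated rules for a good: Top-Heavy rules}

\begin{definition}
Let $b$ be admissible. A \emph{Top-Heavy rule} $\varphi^b$ gives each agent $i$ the share $\ell_i^b(x)$ and distributes what is left among the agents with the highest utility.
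\end{definition}

These are exactly the rules that maximize welfare at every $x$ subject to \eqref{g}. However ties are broken, the welfare is
\begin{equation}\label{Wgood}
W_b(x)=x_{\max}-\sum_i(x_{\max}-x_i)\,\ell_i^b(x).
\end{equation}
By \eqref{tele}, $\sum_ig_i^b(x)=\lambda\cdot x$. Near $e$ all the $g_i^b$ are positive, so
\begin{equation}\label{local}
W_b(x)=\lambda\cdot x+x_{\max}D_b(x)\quad\text{near }e.
\end{equation}

\begin{theorem}[for goods]\label{thgood}\
\begin{enumerate}
\item Every fair API rule is a Top-Heavy rule or is dominated by one.
\item If $n=2$, the rule with $b_{12}=b_{21}=\lambda_1$ dominates the Top-Heavy rules of all other circulations.
\item If $n\ge3$, every Top-Heavy rule is undominated, and distinct circulations give distinct welfare functions.
\item An undominated rule is not dominated ex ante by any fair API rule.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of statement 1]
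A fair rule satisfies \eqref{g} for some admissible $b$. Either it maximizes welfare under these constraints at every $x$, or $\varphi^b$ dominates it.

\smallskip\noindent\textit{Proof of statement 2.}
By Proposition~\ref{shape}, the admissible circulations are $b_{12}=b_{21}=\beta\in[0,\lambda_1]$. If $0<x_i<x_j$, agent $i$ gets $(\lambda_i+\beta(1-x_j/x_i))_+$. This share is non-increasing in $\beta$, and strictly decreasing near $e$. At all other profiles, welfare does not depend on $\beta$.

\smallskip\noindent\textit{Proof of statement 3.}
By statement 1, it is enough to show that $W_{b'}\ge W_b$ implies $b'=b$. Fix $i\ne k$. Take $x_k=0$, $x_i=1-\eta$ with $\eta>0$ small, and $x_j=1$ for the remaining agents, of whom there is at least one. By \eqref{Wgood},
\[
W_b(x)=1-\eta(\lambda_i+b_{ik})+O(\eta^2).
\]
The same holds for $b'$, so $b'_{ik}\le b_{ik}$. Therefore $b-b'$ is non-negative, and it is a circulation. By \eqref{local}, $W_b-W_{b'}=x_{\max}D_{b-b'}$ near $e$. By Lemma~\ref{circ}, this difference is positive somewhere unless $b=b'$.

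\smallskip\noindent\textit{Proof of statement 4.}
Suppose that a fair rule dominates $\varphi^b$ ex ante. By statement 1, so does some $\varphi^{b'}$. Lemma~\ref{sep} gives $v$ such that $W_{b'}(x)-W_b(x)\ge v\cdot(x-e)$ for all $x$. By \eqref{local}, the left-hand side is $O(\|x-e\|^2)$ near $e$, which forces $v=0$. The two welfare functions differ, so $\varphi^{b'}$ dominates $\varphi^b$.
\end{proof}

The rules of BMS correspond to $\lambda=e/n$ and $b_{ij}=\frac{\theta}{n(n-1)}$ with $0<\theta\le1$. For $n\ge3$, the endpoint $\theta=0$ must be added to their list. This rule differs from Equal Split, because it passes the shares of agents with zero utility to the top agents, and it is undominated.

\section{Bads: The domination order}\label{bads}

\subsection{Characterizing fairness for a bad}

A circulation $b$ is \emph{admissible for a bad} if $d_i\le\lambda_i$ for all $i$. Placing $\lambda_i-d_i$ on the diagonal identifies these circulations with the non-negative matrices $a$ whose row and column sums are $\lambda$. For equal rights, $na$ is an arbitrary doubly stochastic matrix.

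\begin{proposition}\label{fairbad}
An API rule $\varphi$ for a bad is fair if and only if there is an admissible circulation $b$ such that, for all $i$ and $x$,
\begin{equation}\label{h}
\varphi_i(x)\,x_i\ \le\ h_i^b(x):=\lambda_ix_i+\sum_jb_{ij}(x_j-x_i)=\sum_ja_{ij}x_j.
\end{equation}
For every admissible $b$, some rule satisfies \eqref{h}.
\end{proposition}

\begin{proof}
Taking expectations proves the ``if'' statement. If $\varphi$ is fair, Lemma~\ref{sep} gives \eqref{aff} with the inequality reversed. The profiles $0$ and $2e$ again yield $\alpha^i\cdot e=\lambda_i$, so $\varphi_i(x)x_i\le\alpha^i\cdot x$. At $x=e^j$ we get $a_{ij}:=\alpha^i_j\ge0$, this time also for $j=i$. Let $b$ be the off-diagonal part of $a$. Then $d_i\le\lambda_i$ and \eqref{h} holds.

For $x\gg0$, the caps $h_i^b(x)/x_i$ are non-negative and sum to $1+D_b(x)$. By Lemma~\ref{circ}, they can be respected at all such $x$ exactly when $b$ is a circulation. If some $x_i=0$, giving everything to agent $i$ satisfies \eqref{h}.
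\end{proof}

\subsection{Undominated rules for a bad: Bottom-Heavy rules}

\begin{definition}
Let $b$ be admissible. A \emph{Bottom-Heavy rule} $\varphi^b$ minimizes the social cost at every $x$ subject to \eqref{h}. We write $C_b(x)$ for this cost.
\end{definition}

If some $x_i=0$, then $C_b(x)=0$. Otherwise, we fill the caps in increasing order of disutility until the bad is exhausted. For $x\gg0$ this gives
\begin{equation}\label{dual}
C_b(x)=\max_{t>0}\Big\{t-\sum_i(t-x_i)_+\frac{h_i^b(x)}{x_i}\Big\}.
\end{equation}
Indeed, if $z\in\Delta(N)$ respects the caps, then $z\cdot x=t+\sum_iz_i(x_i-t)$ is at least the expression in braces. Equality holds for the greedy $z$ when $t$ is the disutility of the last agent served.

Near $e$, each cap exceeds the total excess $D_b(x)$. So only the last agent stays below his cap, and
\begin{equation}\label{localbad}
C_b(x)=\lambda\cdot x-x_{\max}D_b(x)\quad\text{near }e.
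\end{equation}

\begin{theorem}[for bads]\label{thbad}\
\begin{enumerate}
\item Every fair API rule is a Bottom-Heavy rule or is dominated by one.
\item The rule $\varphi^{b'}$ dominates $\varphi^b$ if and only if $b'\ge b$ entrywise and $b'\ne b$. Distinct circulations give distinct cost functions.
\item The rule $\varphi^b$ is undominated if and only if $d_i<\lambda_i$ for at most one agent. There is one such $b$ for $n=2$ and a continuum of them for $n\ge3$.
\item An undominated rule is not dominated ex ante by any fair API rule.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of statements 1 and 4]
The proofs for a good apply, with Proposition~\ref{fairbad} and \eqref{localbad} in place of Proposition~\ref{fairgood} and \eqref{local}.

\smallskip\noindent\textit{Proof of statement 2.}
We show that $C_{b'}\le C_b$ everywhere if and only if $b'\ge b$. Both claims follow from this.

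Let $b'\ge b$, and fix $x\gg0$ and $t>0$. Let $G$ be an antiderivative of the non-increasing function $u\mapsto(t-u)_+/u$ on $(0,\infty)$. Then $G$ is concave, so
\begin{align*}
\sum_i(t-x_i)_+\frac{h_i^{b'}(x)-h_i^b(x)}{x_i}
&=\sum_{i,j}(b'_{ij}-b_{ij})\,G'(x_i)(x_j-x_i)\\
&\ge\sum_{i,j}(b'_{ij}-b_{ij})\big(G(x_j)-G(x_i)\big)=0,
\end{align*}
where the last step is \eqref{tele}.\footnote{This is the cyclic monotonicity of a derivative; see \citet[Section 24]{Roc}.} By \eqref{dual}, $C_{b'}(x)\le C_b(x)$.

Conversely, suppose that $C_{b'}\le C_b$ and $b_{ik}>0$. Take $x_i=1$, $x_k=1+(1-\lambda_i)/b_{ik}$, and $x_j=1+\eta$ with $\eta>0$ for all other agents. Then $h_i^b(x)\ge1$, so $C_b(x)=1$. Hence $C_{b'}(x)=1$. Agent $i$ alone has the lowest disutility, so this requires $h_i^{b'}(x)\ge1$. As $\eta\to0$ we get $\lambda_i+b'_{ik}(1-\lambda_i)/b_{ik}\ge1$, that is, $b'_{ik}\ge b_{ik}$.

\smallskip\noindent\textit{Proof of statement 3.}
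By statements 1 and 2, we must find the maximal admissible circulations. If $d_i<\lambda_i$ and $d_j<\lambda_j$ for two agents, we can raise both $b_{ij}$ and $b_{ji}$ by the same small amount. Conversely, if $b'\ge b$ and $b'\ne b$, then the circulation $b'-b$ passes through at least two agents. If $b'$ is admissible, both of them have slack under $b$.

For $n=2$ the only maximal circulation is $b_{12}=b_{21}=\lambda_1$. For $n\ge3$, take any $\tau\in\Delta(N\setminus\{1\})$, set $b_{1j}=b_{j1}=\lambda_1\tau_j$, and set all other entries to zero. This circulation is admissible, and by compactness it lies below a maximal one. Since $d_1=\lambda_1$, the two have the same first row. So different $\tau$ give different maximal circulations.
\end{proof}

Both rules of Example~\ref{ex} are undominated by statement 3. With equal rights, so is the rule that arranges the agents in a circle and caps the cost of agent $i$ at $x_{i+1}/n$. The rule of BMS is the case $b_{ij}=\frac1{n(n-1)}$.

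\section{Worst-case performances}\label{worst}

\begin{definition}
The \emph{Price of Fairness} of a fair rule $\varphi$ is
\[
PoF(\varphi)=\sup_\mu\frac{\E_\mu\max_iX_i}{S(\varphi,\mu)}\ \text{ for a good},\qquad
PoF(\varphi)=\sup_\mu\frac{S(\varphi,\mu)}{\E_\mu\min_iX_i}\ \text{ for a bad},
\]
where $0/0=1$. The \emph{Competitive Ratio} $CR(\varphi)$ is defined in the same way, with the unconstrained optimum replaced by the best value that a fair prior-dependent rule achieves at $\mu$.
\end{definition}

Clearly $CR(\varphi)\le PoF(\varphi)$. Let $P^{api}(\lambda)$ and $P^*(\lambda)$ be the infima of $PoF$ over fair API rules and over fair prior-dependent rules, respectively. The results below are proved in Appendix~\ref{appB}.

\begin{theorem}[for bads]\label{pofbad}
For all rights $\lambda$,
\[
P^{api}(\lambda)=P^*(\lambda)=\frac{(1+\lambda_1)^2}{4\lambda_1}.
\]
This number is also the smallest Competitive Ratio of a fair API rule. Both minima are attained by the Bottom-Heavy rule with $b_{ij}=\frac{\lambda_i\lambda_j}{1-\lambda_1}$ for $i\ne j$.
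\end{theorem}

By Theorem~\ref{thbad}, any maximal admissible circulation above this one gives a rule that is both undominated and optimal in the worst case.

For a good, knowing the prior can help, and we find by how much.

\begin{theorem}[for goods]\label{pofgood}\
\begin{enumerate}
\item For all rights $\lambda$, the Proportional rule and the Top-Heavy rule with $b_{ij}=\lambda_i\lambda_j$ for $i\neq j$ have $PoF\le\frac54\big(P^*(\lambda)+1\big)$.
\item The factor $\frac54$ is optimal for API rules: as $n\to\infty$,
\[
\sup_\lambda\frac{P^{api}(\lambda)}{P^*(\lambda)}=\frac54+O\Big(\frac1{\sqrt n}\Big).
\]
\end{enumerate}
\end{theorem}

For equal rights we get the exact optimum over all rules, symmetric or not.

\begin{proposition}\label{equal}
Let $\lambda=e/n$ and
\[
\sigma_n=\max_{k\in\{1,\dots,n-1\}}\frac{n-k}{n(n-1)}\big(\sqrt{n-1+k}-1\big)^2 .
\]
For a good, the smallest $PoF$ and the smallest $CR$ of a fair API rule both equal
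\[
\frac1{1-\sigma_n}=\frac{\sqrt n}{2}+\frac5{16}+O\Big(\frac1{\sqrt n}\Big).
\]
They are attained by the Top-Heavy rule with $b_{ij}=\frac1{n(n-1)}$ for $i\ne j$.
\end{proposition}

BMS state the value $n/(2\sqrt n-1)$ for this rule. That value comes from the term $k=1$, which need not be the largest. For $n=4$ and $x=(0,4,4,9)$, the rule yields welfare $161/24$, so the ratio is $216/161>4/3$.

\section{Extensions}\label{ext}

The proofs for this section are in Appendix~\ref{appC}.

\subsection*{Several objects at once}

Let $m$ objects arrive together. A profile is now a matrix $x\in\R_+^{N\times m}$, and a rule divides each object as a function of the whole matrix. Set
\[
T_i(x)=\sum_{r=1}^m x_{ir},\qquad U_i(x)=\sum_{r=1}^m\varphi_{ir}(x)\,x_{ir}.
\]
Priors satisfy $\E T=e$, fairness compares $\E U_i$ with $\lambda_i$, and welfare is $\sum_iU_i$.

\begin{theorem}\label{many}
Let $m\ge2$ and $n\ge2$. An API rule for $m$ goods is fair if and only if, for some $b$ admissible for a good, $U_i(x)\ge g_i^b(T(x))$ for all $i$ and $x$. For $m$ bads the condition is $U_i(x)\le h_i^b(T(x))$, with $b$ admissible for a bad.

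The undominated rules are exactly those that, for some admissible $b$, optimize welfare at every profile under these constraints. Distinct $b$ give distinct welfare functions, and no fair API rule dominates any of these rules ex ante.
\end{theorem}

Thus domination between circulations occurs only when there is a single object.

\subsection*{Mixture of goods and bads}

Now let $m\ge1$ and $x\in\R^{N\times m}$, so that every utility may have either sign. Utilities are integrable, and the manager knows $s=\E T\in\R^N$. Some coordinates of $s$ may be zero. A rule is fair if $\E U_i\ge\lambda_is_i$ for every $i$ and every prior with this mean.

\begin{theorem}\label{mixed}
An API rule is fair if and only if there is $c\in\Delta(N)$ with $(c_i-\lambda_i)s_i\ge0$ for all $i$ such that
\begin{equation}\label{mix}
U_i(x)\ge\lambda_is_i+c_i\big(T_i(x)-s_i\big)\quad\text{for all }i\text{ and }x.
\end{equation}
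The undominated rules are exactly those that, for some such $c$, maximize welfare at every profile subject to \eqref{mix}. Distinct $c$ give distinct welfare functions, and no fair API rule dominates any of these rules ex ante.
\end{theorem}

If all the $s_i$ are positive, or all are negative, then $c=\lambda$. In that case fairness in expectation forces $U_i(x)\ge\lambda_iT_i(x)$ at every realization, and one rule, up to tie-breaking, dominates all others.

\section{Conclusion}

The undominated fair rules can be described completely without equal rights, symmetry, or the restriction to one object of known sign. In the worst case, knowing only the means costs nothing for a bad, and asymptotically at most a factor $5/4$ for a good.

For a good with given unequal rights, we have not found a closed formula for $P^{api}(\lambda)$ or for the best Competitive Ratio. We also leave open the model where the manager knows the mean of each of several objects separately.

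\appendix

\section{Proofs for Section~\ref{goods}}\label{appA}

\subsection{Proof of Proposition~\ref{shape}}

\textit{Statement 1.} The constraints \eqref{adm} are linear in $b$. Circulations form a cone of dimension $n(n-1)-(n-1)$, and those of total weight at most $\lambda_1$ are admissible. For $M=N\setminus\{k\}$ and $y=e^M$, inequality \eqref{adm} reads $d_k\le\lambda_k$.

\smallskip\noindent\textit{Statement 2.} Let $b$ be symmetric. Since $r+1/r\ge2$ for $r>0$, the terms of \eqref{adm} with $j\in M$ have a non-positive sum. The other terms add up to at most $d_{N\setminus M}$.

\smallskip\noindent\textit{Statement 3.} For $M=\{i,j\}$, the supremum over $y$ of the left-hand side of \eqref{adm} is $d_k+b_{ij}+b_{ji}-2\sqrt{b_{ij}b_{ji}}$. The constraints for singletons then follow from $d_i\le d_j+d_k$.

\smallskip\noindent\textit{Statement 4.} Take a graph on a non-empty vertex set $V$ and an integer $q\ge1$. We construct $b$ and $\lambda$ such that $b$ is admissible exactly when the graph has no independent set of size $q$. Since \eqref{adm} is homogeneous in $(b,\lambda)$, we may normalize the rights at the end.

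Let $L=2|V|+2$. Start with the agents $V\cup\{o\}$, and let $b$ be the sum of the following circulations, each with its own new agents.
\begin{itemize}
\item For each edge $uv$: a directed cycle with arcs of weight $1$ through $u$, $v$, and $L-1$ new agents.
\item For each vertex $v$: a path of new agents $p_0\to\dots\to p_{L/2}$ with arcs of weight $2$, and two return paths $p_{L/2}\to v\to p_0$ and $p_{L/2}\to o\to p_0$ with arcs of weight $1$.
\end{itemize}
Set $\lambda_v=L\deg(v)+2$ and $\lambda_o=L(q-1)+2|V|$. The right of each new agent is the total weight of $b$.

Write $K=N\setminus M$. If $K$ contains a new agent, \eqref{adm} holds trivially. Otherwise, each piece contributes to its left-hand side as follows.
\begin{itemize}
\item A piece disjoint from $K$ contributes at most $0$, by Lemma~\ref{circ}.
\item An edge piece meeting $K$ contributes at most $L$. If only one of $u,v$ is in $K$, we approach $L$ by letting $y$ decrease rapidly along the remaining path. We can do this while keeping $y=1$ at the other vertex.
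\item A vertex piece with $v,o\in K$ has supremum $L+2$, approached in the same way.
\item A vertex piece with exactly one of $v,o$ in $K$ contributes less than $2$. To see this, let $r_1,r_2$ be the ratios $y_j/y_i$ on the surviving return path. Since $1-r\le-\ln r$, the long path contributes at most $2\ln(r_1r_2)$. The total is therefore at most $1+2\max_{r>0}(1-r+2\ln r)=4\ln2-1$.
\end{itemize}
Let $J=K\cap V$, and let $E(J)$ be the number of edges inside $J$. The left-hand side of \eqref{adm} minus $\lambda_K$ is at most
\[
L\big(\mathbf 1_{\{o\in K\}}(|J|-q+1)-E(J)\big).
\]
The set $J$ contains an independent set of size at least $|J|-E(J)$. So if there is no independent set of size $q$, this bound is non-positive and $b$ is admissible.

Conversely, let $J$ be independent with $|J|=q$, and take $K=J\cup\{o\}$. Choose $y$ as above on the edge pieces meeting $J$ and on the vertex pieces of $J$. Set $y=1$ on the rest of $M$, so that all other pieces contribute at least $0$. The supremum of the left-hand side is then at least $L\sum_{v\in J}\deg(v)+q(L+2)=\lambda_K+2$. Thus $b$ is not admissible.\qed

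\section{Proofs for Section~\ref{worst}}\label{appB}

\subsection{Proof of Theorem~\ref{pofbad}}

Write $\rho=(1+\lambda_1)^2/(4\lambda_1)$.

\smallskip\noindent\textit{Step 1. Upper bound.} The stated $b$ is admissible, since $d_i=\lambda_i(1-\lambda_i)/(1-\lambda_1)\le\lambda_i$. We show that $C_b(x)\le\rho\min_ix_i$. This is clear if the minimum is zero. By homogeneity, we may otherwise assume that $x_k=\min_ix_i=1$.

Let $t\ge1$ attain the maximum in \eqref{dual}, and set $y_i=\min\{x_i,t\}$. The forms $h_i^b$ have non-negative coefficients, so $h_i^b(x)\ge h_i^b(y)$. Hence
\[
C_b(x)\le t-\sum_i(t-y_i)\frac{h_i^b(y)}{y_i}=\lambda\cdot y-tD_b(y).
\]
Since $b$ is symmetric, $y_k=1$, and $y_j\le t$ for all $j$,
\[
tD_b(y)=t\sum_{i<j}b_{ij}\frac{(y_i-y_j)^2}{y_iy_j}\ge\sum_{j\ne k}b_{kj}(y_j-1)^2 .
\]
Therefore
\begin{align*}
C_b(x)&\le1+\sum_{j\ne k}\big(\lambda_j(y_j-1)-b_{kj}(y_j-1)^2\big)\le1+\sum_{j\ne k}\frac{\lambda_j^2}{4b_{kj}}\\
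&=1+\frac{(1-\lambda_1)(1-\lambda_k)}{4\lambda_k}\le\rho .
\end{align*}

\smallskip\noindent\textit{Step 2. Lower bound on $P^*$.} We adapt the equal-rights example of BMS. Let $r=\frac{1+\lambda_1}{2\lambda_1}$, so that $r(1+\lambda_1-\lambda_1r)=\rho$. Consider the two equally likely profiles $2(\frac1r,1,\dots,1)$ and $2(1-\frac1r,0,\dots,0)$. The optimal expected cost is $1/r$. Fairness limits the share of agent $1$ at the first profile to $\lambda_1r$. So any fair rule costs at least $\lambda_1+1-\lambda_1r=\rho/r$.

\smallskip\noindent\textit{Step 3. Lower bound on $CR$.} Let $\varphi$ be a fair API rule and $x=(1,r,\dots,r)$. By \eqref{h}, $\varphi_1(x)\le\lambda_1r$, and so $W_\varphi(x)\ge\rho$. Give $x$ probability $\lambda_1$. Since $\lambda_1r<1$, we can complete this to a prior by using multiples of unit vectors. For this prior, the Utilitarian rule imposes expected cost $\lambda_1$ on agent $1$ and zero on the others, so it is fair. The rule $\varphi$ costs at least $\lambda_1\rho$.\qed

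\subsection{Proof of Theorem~\ref{pofgood}}

Write $P=P^*(\lambda)$ and $\Lambda_k=\lambda_1+\dots+\lambda_k$. Steps 1--3 prove statement 1 and the upper bound in statement 2. Steps 4 and 5 prove the lower bound.

\smallskip\noindent\textit{Step 1. A lower bound on $P$.} We use the instance of \citet{CKKK}, with $k\le n$ equally likely states. Agent $j\le k$ has utility $k$ in state $j$ and zero elsewhere. The other agents always have utility $1$, so fairness gives them the good with probability at least $1-\Lambda_k$. Fair welfare is thus at most $1+k\Lambda_k$, while the optimum is $k$. Hence
\begin{equation}\label{Plow}
\frac1P\le\frac1k+\Lambda_k\quad\text{for }k=1,\dots,n.
\end{equation}
Since $\Lambda_k\le k/n$, taking $k=\lceil\sqrt n\,\rceil$ gives $P\ge\sqrt n/3$.

\smallskip\noindent\textit{Step 2. An inequality.} We claim that every $z\in[0,1]^N$ satisfies
\begin{equation}\label{key}
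z_N\le\frac54P(1+R^2)+\frac14,\qquad\text{where }R=\sum_iz_i\sqrt{\lambda_i}.
\end{equation}
(Sums of square roots of the rights also appear in the price of weighted envy-freeness found by \citealt{CKSV}.)

Let $k\in N$ be the largest index with $(k-\frac12)^2\lambda_k\le1$, and set $\tau=\min\{k+\frac12,\lambda_k^{-1/2}\}$. Then $|\tau-k|\le\frac12$. Moreover, $\tau^2\lambda_i\le1$ for $i\le k$ and $\tau^2\lambda_i\ge1$ for $i>k$. Using \eqref{Plow},
\begin{align*}
z_N-\tau R&\le\sum_i\big(1-\tau\sqrt{\lambda_i}\big)_+\le\sum_{i\le k}(1-\tau^2\lambda_i)=k-\tau^2\Lambda_k\\
&\le k+\frac{\tau^2}{k}-\frac{\tau^2}{P}=2\tau+\frac{(k-\tau)^2}{k}-\frac{\tau^2}{P}.
\end{align*}
Thus $z_N\le\tau(R+2)-\tau^2/P+\frac14\le\frac14P(R+2)^2+\frac14$. Since $(R+2)^2\le5(1+R^2)$, the claim follows.

\smallskip\noindent\textit{Step 3. The Proportional rule.} Fix a prior $\mu$. Let $Q$ be the probability measure with density $\lambda\cdot X$ with respect to $\mu$, and set $Y_i=X_i/(\lambda\cdot X)$. Then $\E_QY_i=1$ and $\lambda\cdot Y=1$. Also
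\[
S(\varphi^{pro},\mu)=\sum_i\lambda_i\E_QY_i^2=1+\sum_i\lambda_i\E_Q(Y_i-1)^2 .
\]
Let $I$ be the first index that maximizes $Y_i$, and set $z_i=\E_Q\big((Y_i-1)\mathbf 1_{\{I=i\}}\big)$. Since $Y_I\ge1$ and $\E_QY_i=1$, we have $z\in[0,1]^N$. The optimal welfare is $\E_QY_I=1+z_N$. By Jensen's inequality,
\[
R^2=\Big(\E_Q\sqrt{\lambda_I}\,(Y_I-1)\Big)^2\le\E_Q\,\lambda_I(Y_I-1)^2\le S(\varphi^{pro},\mu)-1.
\]
So by \eqref{key}, the ratio of the optimum to $S(\varphi^{pro},\mu)$ is at most $\frac{1+z_N}{1+R^2}\le\frac54(P+1)$.

Inequality \eqref{pro} is \eqref{g} for $b_{ij}=\lambda_i\lambda_j$, which is admissible by Proposition~\ref{shape}. So the corresponding Top-Heavy rule does at least as well. Together with $P\ge\sqrt n/3$, this also gives the upper bound in statement 2.

\smallskip\noindent\textit{Step 4. Rights that are hard for all API rules.} Let $n\ge19$, and let $k$ be the largest integer with $16k^2+3k\le n$. Partition the agents into sets $A,B,F$ with $|A|=3k$ and $|B|=2k$. For small $\delta>0$, give each agent in $A$ the right $\delta^2$, and each other agent the right $\varepsilon=(1-3k\delta^2)/(n-3k)$. As $\delta\to0$,
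\[
\varepsilon\to\varepsilon_0=\frac1{n-3k}=\frac{1-O(1/k)}{16k^2},\qquad\text{and}\quad\varepsilon_0\le\frac1{16k^2}.
\]
Set $\gamma=1-3k\delta$ and consider the following prior, which has mean $e$:
\begin{center}
\begin{tabular}{c|c|c}
state & profile & probability\\ \hline
$i\in A$ & $e+(\gamma/\delta)\,e^i$ & $\delta$\\
$j\in B$ & $2k\,e^j+e^F$ & $\gamma/(2k)$
\end{tabular}
\end{center}
The optimal welfare is at least $5k\gamma$.

Let $\varphi$ be a fair API rule. In state $i\in A$, inequalities \eqref{g} and $d_i\le\lambda_i$ show that the agents other than $i$ together receive at least
\[
1-\lambda_i-d_i(x_i-1)\ge1-\lambda_ix_i.
\]
So $\varphi_i(x)\le\lambda_ix_i=\delta(\delta+\gamma)\le\delta$, and welfare in this state is at most $2$. These states contribute at most $6k\delta$ in total.

The agents in $F$ always have utility $1$. By fairness, the good goes outside $F$ with probability at most $1-\lambda_F=3k\delta^2+2k\varepsilon$. So the states $j\in B$ contribute at most $1+2k(3k\delta^2+2k\varepsilon)$. These bounds do not depend on $\varphi$, and therefore
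\[
\liminf_{\delta\to0}P^{api}(\lambda)\ge\frac{5k}{1+4k^2\varepsilon_0}\ge4k .
\]

\smallskip\noindent\textit{Step 5. Prior-dependent rules for the same rights.} We mix the Utilitarian rule with a constant split, as BMS do for bads. Fix any prior, and let $u\in[0,1]^N$ be the vector of expected utilities under the Utilitarian rule. Then $u_N\ge1$.

Let $t$ be the largest number in $[0,1]$ with $\sum_i\min\{\lambda_i,tu_i\}\ge t$. It is positive because $u_N\ge1$. Allocate a fraction $t$ of the good by the Utilitarian rule. Since $\sum_i(\lambda_i-tu_i)_+\le1-t$, we can split the rest in constant shares so that the outcome is fair. Its welfare is $tu_N+1-t$, which is optimal if $t=1$.

If $t<1$, then $\sum_i\min\{\lambda_i,tu_i\}=t$. With $J=\{i:\lambda_i<tu_i\}$, this reads $\lambda_J+tu_{N\setminus J}=t$. Hence $u_N\le|J|+1$ and $t\ge\lambda_J\ge(u_N-1-3k)\varepsilon$. The fraction of the optimum that we obtain is
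\[
\frac1{u_N}+t\Big(1-\frac1{u_N}\Big)\ge\frac1{u_N}+(u_N-2-3k)\varepsilon\ge2\sqrt\varepsilon-(3k+2)\varepsilon .
\]
As $\delta\to0$, the right-hand side tends to $\frac{5}{16k}(1-O(1/k))$. Combined with Step 4, this gives $\sup_\lambda P^{api}/P^*\ge\frac54-O(1/k)$, and $k$ is of order $\sqrt n$.\qed

\subsection{Proof of Proposition~\ref{equal}}

Write $\beta_0=\frac1{n(n-1)}$ and $q_k=\sqrt{n-1+k}$.

\smallskip\noindent\textit{Step 1. Upper bound.} Let $x_{\max}=1$, and let $M$ be the set of agents with $x_i<1$ and $\ell_i^b(x)>0$. If $M$ is empty, then $W_b(x)=1$. Otherwise write $|M|=n-k$, and let $y$ be the average of $x_i$ over $M$. On $M$ we have $\ell_i^b(x)=\beta_0(2n-1-x_N/x_i)$. Also $x_N\ge1+(n-k)y$. By \eqref{Wgood} and the convexity of $(1-u)/u$,
\[
1-W_b(x)\le\beta_0(n-k)(1-y)\Big(q_k^2-\frac1y\Big)\le\beta_0(n-k)(q_k-1)^2\le\sigma_n .
\]

\smallskip\noindent\textit{Step 2. The maximizing $k$.} For real $k\ge1$, the derivative of $(n-k)(q_k-1)^2$ has the sign of $q_k-(2k-1)$, and hence the sign of $n-(4k^2-5k+2)$. So the maximizer is $\sqrt n/2+O(1)$. Substituting it gives $\sigma_n=1-\frac2{\sqrt n}+\frac5{4n}+O(n^{-3/2})$, and the stated expansion follows.

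The maximizer also satisfies $k\le q_k$. Otherwise $k(k-1)\ge n$, which together with $k<n$ forces $k\ge3$. Then $4(k-1)^2-5(k-1)+2>k(k-1)\ge n$, so $k-1$ gives a larger value.

\smallskip\noindent\textit{Step 3. Lower bound.} Let $k$ be the maximizer. Let $x$ have one coordinate equal to $1$, $n-k$ coordinates equal to $1/q_k$, and $k-1$ zeros. Take the uniform prior on the permutations of $nx/x_N$. For this prior the Utilitarian rule is fair, by symmetry.

Any fair API rule satisfies \eqref{g} for some $b$. The average $\beta$ of the off-diagonal entries of $b$ is at most $\beta_0$, because $d_i\le1/n$. Averaging \eqref{g} over the permutations, we see that the agents with the middle value receive an expected total share of at least
\[
(n-k)\Big(\frac1n+\beta(k-q_k)\Big)\ge(n-k)\Big(\frac1n+\beta_0(k-q_k)\Big)=\beta_0(n-k)(q_k^2-q_k).
\]
Multiplying by $1-1/q_k$ shows that the rule loses at least the fraction $\sigma_n$ of the optimum. So $CR\ge1/(1-\sigma_n)$.\qed

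\section{Proofs for Section~\ref{ext}}\label{appC}

A \emph{one-object profile} is one where all objects except the first have zero value to everybody. The optimization problems below are linear programs with compact feasible sets. Choosing the lexicographically smallest optimal solution gives a measurable rule.

\subsection{Proof of Theorem~\ref{many}}

\textit{Step 1. Fairness.} The constraints imply fairness by taking expectations. They are feasible, since we can divide every object in the proportions $\varphi^b(T(x))$.

Conversely, for a fair rule, Lemma~\ref{sep} bounds $U_i(x)$ by $\lambda_i+\alpha^i\cdot(T(x)-e)$, from below for goods and from above for bads. Restrict these inequalities to one-object profiles. The proofs of Propositions~\ref{fairgood} and~\ref{fairbad} then show that the bounds are $g_i^b(T)$, respectively $h_i^b(T)$, for an admissible $b$.

\smallskip\noindent\textit{Step 2. Domination.} It is enough to find, for each ordered pair $b\ne b'$, a profile where the optimum under $b$ is strictly better than under $b'$. For goods and $n\ge3$, the proof of Theorem~\ref{thgood} provides a one-object profile. In the other cases we use two objects and give the rest zero value.

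For goods and $n=2$, the linear form $g_1^b-g_1^{b'}$ is non-zero and vanishes at $e$. Choose $T$ close to $e$ with $u:=g_1^b(T)<g_1^{b'}(T)$. Let agent $1$ value the objects at $(u,T_1-u)$ and agent $2$ at $(0,T_2)$. As $u$ is close to $\lambda_1$, the unconstrained optimum requires giving the first object to agent $1$ and the second to agent $2$. This satisfies the constraints for $b$ and violates those for $b'$.

For bads, choose in the same way an agent $i$ and $T$ close to $e$ with $u:=h_i^b(T)>h_i^{b'}(T)$. Let the disutilities be $(u,T_i-u)$ for agent $i$ and $(T_j,0)$ for each $j\ne i$. As $u$ is close to $\lambda_i<1$, the unconstrained optimum requires giving the first object to $i$ and the second to the others. Again this satisfies the constraints for $b$ and violates those for $b'$.

Finally, suppose that $b'$ is weakly better than $b$ under every prior. By Lemma~\ref{sep}, its advantage at $x$ is at least $v\cdot(T(x)-e)$ for some $v$. On one-object profiles, \eqref{local} or \eqref{localbad} forces $v=0$. So $b'$ is weakly better at every profile, and $b'=b$.\qed

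\subsection{Proof of Theorem~\ref{mixed}}

\textit{Step 1. Fairness.} Inequalities \eqref{mix} imply fairness. They are feasible, since we can divide every object in the proportions $c$.

Conversely, let the rule be fair. Lemma~\ref{sep} gives $U_i\ge\lambda_is_i+\alpha^i\cdot(T-s)$. Consider one-object profiles with $x_i=0$. There $U_i=0$, while the other coordinates are arbitrary real numbers. So $\alpha^i_j=0$ for $j\ne i$, and $c_i:=\alpha_i^i$ satisfies $\gamma_i:=(c_i-\lambda_i)s_i\ge0$. This proves \eqref{mix}.

At the one-object profile $tx$ with $t>0$, the constraints on the shares $z\in\Delta(N)$ read
\begin{equation}\label{scaled}
z_ix_i\ge c_ix_i-\gamma_i/t\quad\text{for all }i.
\end{equation}
Let $t\to\infty$. For $x=e$ we get $c_N\le1$. For $x=-e$ we get $c\ge0$ and $c_N\ge1$. Hence $c\in\Delta(N)$.

\smallskip\noindent\textit{Step 2. Domination.} Let $W_c$ be the maximal welfare subject to \eqref{mix}. All remaining claims follow if we show that $\E W_{c'}\ge\E W_c$ for all priors implies $c'=c$. Under this assumption, Lemma~\ref{sep} gives $v$ with $W_{c'}-W_c\ge v\cdot(T-s)$.

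The compact sets defined by \eqref{scaled} shrink as $t$ grows. So on one-object profiles, $W_c(tx)/t$ converges to
\[
V_c(x)=\max\{z\cdot x:\ z\in\Delta(N),\ z_ix_i\ge c_ix_i\text{ for all }i\}.
\]
Consequently $V_{c'}(x)-V_c(x)\ge v\cdot x$ for all $x\in\R^N$.

If $x\gg0$ or $-x\gg0$, the only feasible $z$ is $c$, so $V_c(x)=c\cdot x$. Using both $x$ and $-x$ for every $x\gg0$ gives $v=c'-c$. Now take $x=e-2e^i$. Agent $i$ may receive nothing, so $V_c(x)=V_{c'}(x)=1$. Thus $0\ge v\cdot x=-2(c_i'-c_i)$. This holds for every $i$, and both vectors sum to one, so $c'=c$.\qed

\end{document}
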